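\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Lam{\Lambda}
\def\cH{{\cal H}}
\def\muL{\mu^{\rm L}}
\def\muR{\mu^{\rm R}}
\def\piL{\pi^{\rm L}}
\def\piR{\pi^{\rm R}}

\begin{document}

\title{Avalanches in One-Dimensional Sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the scaling limit of a stationary avalanche in the Abelian
sandpile on an arbitrary periodic one-dimensional graph, as its length
$n$ tends to infinity. We show that the number of topplings has order
$1$, $n$ or $n^2$, and we identify the limit laws on the two large
scales. This proves, in the sense of weak convergence, that the
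two-scale form found by Ali and Dhar for particular chains holds in
general. We also characterize the graphs on which the scale $n$ occurs.
On a cylinder with cross-section $G$, we prove the staircase
distribution observed by Eckmann, Nagnibeda and Perriard, and we show
that the scale $n^2$ has limiting probability exactly $1/|G|$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic problem about the Abelian sandpile \cite{BTW87,Dhar90} is to
find the law of the number $S$ of topplings caused by adding one grain
to the stationary state. On $\Z^d$ the tail of $S$ is known for
$d \ge 5$ \cite{H20}, while for $d = 2$ even its finiteness is a recent
theorem \cite{BR26}.

On a path with $n$ vertices the model can be solved exactly
\cite{RS92}, and $S$ has order $n^2$. In 1995, Ali and Dhar
\cite{AD95a,AD95b} discovered that the path is misleading. For chains of
doublets and of diamonds they found that large avalanches obey
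\begin{equation}
\label{e:AD}
  {\rm Prob}(S = k) \approx n^{-1} f_1(k/n) + n^{-2} f_2(k/n^2),
\end{equation}
and they suggested that this is the typical behaviour in one dimension.
More recently, Eckmann, Nagnibeda and Perriard \cite{ENP23} simulated
long cylinders of circumference $c$. They saw, and explained
heuristically, a staircase in the distribution of $S$, whose first step
extends to $cn/2$. Motivated by this, Kalinin and Rakhmankin
\cite{KR26} proved that the branches of the uniform spanning tree of a
long cylinder are short. As far as we know, neither the general validity
of \eqref{e:AD} nor the staircase has been proved.

In this paper we prove both, as statements about weak convergence.
Theorem~\ref{thm:main} in Section~\ref{sec:avalanches} gives the scaling
limit of the whole avalanche on every periodic one-dimensional graph.
Two integers $J$ and $K$, determined by the heights near the added
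grain, decide what happens. If $J = K = 0$, the avalanche stays bounded.
If $J = 0 < K$, an interval of order $n$ topples exactly $K$ times. If
$J \ge 1$, the toppling numbers have order $n$ and an explicit piecewise
linear profile. The mean of $J$ is $1/Q$, where $Q$ is the least
positive flux of an integer-valued harmonic function with periodic
gradient.

In Section~\ref{sec:cylinders} we determine the graphs for which $K$ can
be positive. For a cylinder $G \times \Z$ with $|G| \ge 2$ we show that
$K$ takes every value, so that the staircase has infinitely many steps.
As a by-product, one grain added to the infinite cylinder makes its site
topple infinitely often with probability exactly $1/|G|$. J\'arai and
Lyons \cite{JL07} asked whether this probability tends to $0$ for long
cycles $G$.

Our starting point is the main idea of \cite{JL07}, where it was used to
find the weak limits of the stationary measures on cylinders. A
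recurrent configuration consists of a part that burns from the left and
a part that burns from the right. Rungs of maximal height are renewals
for each part, and the boundary layer between the parts is uniformly
located. Section~\ref{ssec:layer} adapts this to general periodic
graphs. We add two things. The first is that a long run of maximal
heights forces toppling numbers to be linear, which makes each of the
two parts rigid (Section~\ref{ssec:rigidity}). The second is that the
boundary layer carries one of at most two charges. Its charge and
position together form a point on a circle, and an avalanche rotates
that circle (Section~\ref{ssec:charge}).

We do not prove a local limit theorem for $S$, and our estimates are not
uniform in the cross-section.

{\bf Open question.} \emph{How quickly may the circumference of a
cylinder grow with its length before the staircase disappears?}

For the standard facts about sandpiles that we use, see \cite{J18}.

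\section{Chains}
\label{sec:models}

\begin{defn}
A \emph{chain} is a connected, locally finite graph $\Gamma$ on
$F \times \Z$, with $F$ finite, such that $(v,z) \mapsto (v,z+1)$ is an
automorphism, each \emph{cell} $F_z := F \times \{z\}$ induces a
connected subgraph, and edges join only equal or consecutive cells.
Multiple edges are allowed, but loops are not.
\end{defn}

Every connected locally finite graph with a free action of $\Z$ having
finitely many orbits is a chain, once the period is enlarged. Indeed, a
lift of a spanning tree of the quotient is a connected fundamental
domain, and a union of sufficiently many consecutive translates of it
serves as a cell. The \emph{cylinder} over a finite connected simple
graph $G$ is the Cartesian product $G \times \Z$.

Let $\Lam_{a,b} := F_a \cup \dots \cup F_b$ and $m(y) := \deg(y) - 1$.
A \emph{word} is a configuration $0 \le \eta \le m$ on some
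$\Lam_{a,b}$, and its length $|\eta|$ is the number of cells. A cell is
\emph{maximal} if $\eta = m$ on it, and a \emph{plateau} is a run of
consecutive maximal cells. A vertex $y$ may \emph{burn} when more than
$m(y) - \eta(y)$ of its edges lead to burnt vertices. A word is
\emph{recurrent} if it burns completely when all vertices outside it are
declared burnt. Let $\Omega_n$ be the set of recurrent words on
$\Lam_{1,n}$, and let $\mu_n$ be the uniform measure on $\Omega_n$.

Write $\Delta u(y) := \sum_{y' \sim y} (u(y) - u(y'))$, where edges are
counted with multiplicity. Add grains $\gamma \ge 0$ to
$\eta \in \Omega_n$ and stabilize, discarding grains that leave
$\Lam_{1,n}$. The result is $\eta^* = \eta + \gamma - \Delta u$, where
the \emph{odometer} $u$ counts topplings. The map $\eta \mapsto \eta^*$
permutes $\Omega_n$, which gives Dhar's formula $\Delta \E u = \gamma$ on
$\Lam_{1,n}$ \cite{Dhar90}.

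The \emph{flux} $\Phi_z(u)$ is the sum of $u(y') - u(y)$ over the edges
with $y \in F_z$ and $y' \in F_{z+1}$. Thus
\begin{equation}
\label{e:flux}
  \sum_{y \in F_z} \Delta u(y) = \Phi_{z-1}(u) - \Phi_z(u).
\end{equation}
There is a harmonic function of the form $z + \chi(v)$ with $\chi$
rational. Indeed, the equation for $\chi$ is a Poisson equation on the
finite quotient graph, and its right side sums to $0$ by
\eqref{e:flux}. The real numbers $a$ for which $a(z + \chi(v))$ is
integer-valued up to an additive constant form a group $q\Z$, where
$q$ is a positive integer. Let $H$ be such an integer-valued function
for $a = q$, and put
\[
  Q := \Phi_0(H), \qquad \cH := \{ iH + c : i, c \in \Z \}.
\]
The Dirichlet energy of $H$ per cell is $qQ$, so $Q$ is a positive
integer. For a cylinder, $H(v,z) = z$, $q = 1$ and $Q = |G|$.

We write $\nabla u$ for the differences of $u$ along edges. The
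\emph{bulk} consists of the cells $F_z$ with
$\sqrt n \le z \le n - \sqrt n$. Constants $c, C$, and the word
``bounded'', never depend on $n$. For random quantities, $o(\cdot)$ is
meant in probability, and ``whp'' means with probability tending to $1$.

\section{Structure of recurrent configurations}
\label{sec:recurrent}

\subsection{One-sided burning and the boundary layer}
\label{ssec:layer}

The notions in this subsection, and the counting in
Lemma~\ref{lem:layer}, come from \cite{JL07}. Since a chain need not have
a reflection symmetry, we use Dhar's formula to compare the two
directions.

\begin{defn}
Given a word on $\Lam_{a,b}$, declare only the cells to its left burnt,
and let vertices of $\Lam_{a,b}$ burn. The word is \emph{left-burnable}
if it is recurrent and this fire reaches a neighbour of $F_{b+1}$.
\emph{Right-burnable} words are defined symmetrically. The empty word
has both properties. A configuration on $\Gamma$ has one of these
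properties if all its finite subwords do.
\end{defn}

The maximal cells cut a word into \emph{blocks} $\xi_0, \dots, \xi_k$,
some of which may be empty.

\begin{lemma}
\label{lem:blocks}
Left-burnability is preserved by passing to subwords and by raising
heights. A word is left-burnable if and only if all its blocks are. A
word is recurrent if and only if all its blocks are recurrent and there
are no $i < i'$ with $\xi_i$ not left-burnable and $\xi_{i'}$ not
right-burnable.
\end{lemma}

\begin{proof}
Raising heights only helps the fire, and subwords of recurrent words are
recurrent. A vertex cannot burn before one of its neighbours does. Hence
a fire from the left must reach a neighbour of the cell following a
subword before anything beyond that subword burns. This proves the
statement about subwords. It also shows that if $i < i'$ are as in the
lemma, then no vertex between $\xi_i$ and $\xi_{i'}$ can burn.

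Conversely, a maximal cell is connected, so it burns completely as soon
as it has a burnt neighbour. Under either of the stated conditions, the
fire therefore reaches every maximal cell, and the blocks can then be
burnt separately.
\end{proof}

Let $p$ be harmonic on $\Lam_{1,n}$, with $p = 1$ on $F_0$ and $p = 0$ on
$F_{n+1}$. Its total current is at least $c/n$, since a path of length
$O(n)$ joins the ends. It is at most $C/n$ by Dirichlet's principle. No
edge carries more than the total current, so
\begin{equation}
\label{e:p}
  |\nabla p| \le C/n, \qquad
  p \ge c/n \text{ at some neighbour of } F_{n+1}.
\end{equation}
Let $W$ be the permutation of $\Omega_n$ that sends one grain along each
edge from $F_0$ to $F_1$ and stabilizes. This is a wave in the sense of
\cite{IKP94}: the vertices that burn from the left topple once, and no
others topple. Thus $W^N \eta = \eta - \Delta u_N$, where we set
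$u_N = N$ on $F_0$ and $u_N = 0$ on $F_{n+1}$, and
\begin{equation}
\label{e:waves}
  0 \le u_N \le N, \qquad \E u_N = Np, \qquad |u_N - Np| \le Cn^2 .
\end{equation}
The last bound holds because $\Delta u_N$ is bounded and the Green
function of $\Lam_{1,n}$ is at most $Cn$.

\begin{lemma}
\label{lem:layer}
{\bf (Boundary layer)}
\begin{itemize}
\item[(i)] There is a $\lambda > 0$ such that the weights
$\lambda^{|\xi|+1}$ sum to $1$ over the left-burnable blocks, and also
over the right-burnable blocks. In both cases $|\xi|$ has an exponential
tail. Let $\muL$ and $\muR$ be the stationary measures on $\Gamma$ whose
blocks are independent with these two laws.
\item[(ii)] Under $\mu_n$, whp some block is not left-burnable. Let the
first such block lie strictly between $F_b$ and $F_{b'}$. Then $b' - b$
is tight, and $b/n$ converges in law to a uniform variable on $[0,1]$.
\item[(iii)] Given $b$ and $b'$, the word on $\Lam_{1,b-1}$ has the law
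it has under $\muL$ given that $F_0$ and $F_b$ are maximal. The word on
$\Lam_{b'+1,n}$ has the law it has under $\muR$ given that $F_{b'}$ and
$F_{n+1}$ are maximal. These conditions have probability at least $c$.
\end{itemize}
\end{lemma}

\begin{proof}
By submultiplicativity, $1/\lambda := \lim |\Omega_n|^{1/n}$ exists. Let
$a_n^{\rm L}$ and $a_n^{\rm R}$ count the left- and right-burnable words
of length $n$. A vertex $y$ burns from the left with $\mu_n$-probability
$p(y)$. Hence \eqref{e:p} gives
\begin{equation}
\label{e:aL}
  c/n \le a_n^{\rm L}/|\Omega_n| \le C/n,
\end{equation}
and the same holds for $a_n^{\rm R}$.

Let $d_n$ count the recurrent words of length $n$ without maximal cells,
and let $\kappa$ be the number of words of length $1$. Making a given
set of $k$ cells maximal preserves recurrence, and is at most
$\kappa^k$-to-one. Different sets give different words. Therefore
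$|\Omega_n| \ge d_n (1 + 1/\kappa)^n$, and $\lambda^n d_n$ decays
exponentially.

Let $P(t) := \sum t^{|\xi|+1}$, summed over left-burnable blocks. This
series converges beyond $\lambda$. By Lemma~\ref{lem:blocks},
$\sum_{k \ge 0} a^{\rm L}_{k-1} t^k = 1/(1 - P(t))$, where
$a^{\rm L}_{-1} := 1$. By \eqref{e:aL} the left side has radius of
convergence $\lambda$, so $P(\lambda) = 1$. The right-burnable case is
identical, and (i) follows.

The number $\lambda^k a^{\rm L}_{k-1}$ is the probability of a renewal at
$k$, given one at $0$. The empty block has positive weight, so by the
renewal theorem \cite[Chapter XIII]{F68} these numbers are positive and
have a positive limit. The same is true of $\lambda^k a^{\rm R}_{k-1}$.
By Lemma~\ref{lem:blocks}, exactly $a^{\rm L}_{b-1} a^{\rm R}_{n-b'}$
recurrent words have a given recurrent, non-left-burnable block between
$F_b$ and $F_{b'}$ as their first such block. Together with \eqref{e:aL}
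and the decay of $\lambda^k d_k$, this gives (ii) and (iii).
\end{proof}

The measures $\muL$ and $\muR$ are ergodic, and for cylinders they are
the measures of \cite{JL07}. Every left-burnable word has positive
$\muL$-probability, and similarly on the right. For fixed $M$, the
distance to the next plateau of length $M$ has an exponential tail under
both measures. Hence under $\mu_n$,
\begin{equation}
\label{e:plateaus}
  \text{whp, any $\lfloor \sqrt n \rfloor$ consecutive cells contain a
  plateau of length $M$.}
\end{equation}

\subsection{Rigidity}
\label{ssec:rigidity}

We show that the function relating two left-burnable words essentially
belongs to $\cH$. Each lemma of this subsection also holds with left and
right exchanged.

\begin{lemma}
\label{lem:max}
{\bf (Maximum principle)}
Let $\xi$ be recurrent on $\Lam_{a,b}$, and let
$\phi : \Lam_{a-1,b+1} \to \Z$ satisfy $\xi + \Delta\phi \le m$ on
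$\Lam_{a,b}$. Then $\phi$ attains its maximum on
$F_{a-1} \cup F_{b+1}$. If $\xi$ is left-burnable and $\phi$ is constant
on $F_b \cup F_{b+1}$, then $\phi$ attains its maximum on $F_{a-1}$.
\end{lemma}

\begin{proof}
Let $A$ be the set where $\phi$ is maximal. For $y \in A \cap \Lam_{a,b}$,
the number of edges from $y$ that leave $A$ is at most
$\Delta\phi(y) \le m(y) - \xi(y)$. Hence a fire that starts outside $A$
never enters $A$. This gives the first claim. In the second case, if $A$
missed $F_{a-1}$, it would contain $F_b \cup F_{b+1}$, and the fire from
the left could not reach $F_b$.
\end{proof}

In particular, suppose that $\eta$ and $\eta - \Delta u$ are both
recurrent and $u$ is integer-valued. Then the lemma applies to
$\pm(u - h)$, for every $h \in \cH$ and on every subinterval.

The next estimate uses the hole-filling method of Widman \cite{W71}.

\begin{lemma}
\label{lem:linear}
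There are $C$ and $\theta < 1$ with the following property. If $N \ge 1$,
and $|\Delta u| \le A$ and $|\nabla u| \le B$ on $\Lam_{z-N,z+N}$, then
on the edges meeting $F_z$,
\[
  \big| \nabla u - Q^{-1} \Phi_z(u) \nabla H \big| \le C (A + B\theta^N).
\]
\end{lemma}

\begin{proof}
Take $z = 0$. After subtracting a real multiple of $H$ and a constant, we
may assume that $\Phi_0(u) = 0$, that $u$ vanishes at a vertex of $F_0$,
and that $|\nabla u| \le CB$. Let $E_k$ be the sum of $|\nabla u|^2$ over
the edges inside $\Lam_{-k,k}$. For $1 \le k < N$ we have
$|u| \le C\sqrt{kE_k}$ on $\Lam_{-k,k}$. By \eqref{e:flux}, the fluxes
$\Phi_k(u)$ and $\Phi_{-k-1}(u)$ are at most $CAk$ in absolute value.
Summation by parts gives
\[
  E_k = \sum_{y \in \Lam_{-k,k}} u(y) \Delta u(y)
  + \sum_{\substack{y \in \Lam_{-k,k},\ y' \notin \Lam_{-k,k} \\ y \sim y'}}
    u(y) \big( u(y') - u(y) \big).
\]
In the second sum, replace the factor $u(y)$ by the value of $u$ at a
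fixed vertex of the same cell. Since cells are connected, the error is
at most $C(E_{k+1} - E_{k-1})$. At each end, what remains is a value of
$u$ times a flux. Therefore
\[
  E_k \le CAk^{3/2} \sqrt{E_k} + C(E_{k+1} - E_{k-1}).
\]
It follows that $E_{k-1} \le E_k \le CA^2k^3 + C(E_{k+1} - E_{k-1})$, and
so $E_{k-1} \le \theta_0 E_{k+1} + CA^2k^3$ for some $\theta_0 < 1$.
Iterate this from $k = 2$, and use $E_N \le CB^2N$.
\end{proof}

Fix $\ell_0$ such that every value of $H$ on $F_{z+\ell_0}$ exceeds every
value of $H$ on $F_z$.

\begin{lemma}
\label{lem:gradient}
There is a constant $B$ such that the following holds for large $n$.
Suppose that $\eta$ and $\eta + \gamma - \Delta u$ belong to $\Omega_n$,
where $\gamma$ is $0$ or a single grain $\delta_x$, and $u$ is
integer-valued with $|u| \le n^4$. Then $|\nabla(u - h)| \le B$ in the
bulk for some $h \in \cH$.
\end{lemma}

\begin{proof}
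Since $\Delta u$ is bounded, Lemma~\ref{lem:linear} and \eqref{e:flux}
give
\[
  |\nabla u - Q^{-1}\Phi_z(u) \nabla H| \le C, \qquad
  |\Phi_{z+1}(u) - \Phi_z(u)| \le C
\]
at each cell $F_z$ of the bulk. Neither bound changes if we add an
element of $\cH$ to $u$. It is thus enough to bound
$|\Phi_{z_1}(u) - \Phi_{z_2}(u)|$ for $z_1 < z_2$ in the bulk, and we may
assume that $\gamma$ vanishes strictly between these cells.

Let $C_1$ be a large constant, and suppose that
$\Phi_{z_1}(u) - \Phi_{z_2}(u) \ge 2C_1 + Q$. Then $z_2 - z_1 > \ell_0$.
Subtracting an integer multiple of $H$, we arrange that
$\Phi_{z_1}(u) \ge C_1$ and $\Phi_{z_2}(u) \le -C_1$. By the two bounds
above, $u$ is then larger throughout $F_{z_1+\ell_0}$ than anywhere on
$F_{z_1}$, and larger throughout $F_{z_2-\ell_0}$ than anywhere on
$F_{z_2}$. This contradicts Lemma~\ref{lem:max}. The same argument
applies to $-u$.
\end{proof}

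\begin{lemma}
\label{lem:rigid}
{\bf (Rigidity)}
Given $B$ and $\ell \ge 2$, there is an $M$ with the following
properties. Let $\eta$ and $\zeta = \eta - \Delta u$ be words, with $u$
integer-valued and $|\nabla u| \le B$.
\begin{itemize}
\item[(i)] Every plateau of $\eta$ of length $M$ contains a plateau of
$\zeta$ of length $\ell$ on which $u$ agrees with an element of $\cH$.
\item[(ii)] If $\eta$ and $\zeta$ are left-burnable, then between any two
disjoint plateaus of $\eta$ of length $M$, the function $u$ agrees with
a single element of $\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On a plateau of $\eta$, the function $\Delta u = m - \zeta$ is
nonnegative and integer-valued. By \eqref{e:flux} its sum is at most
$CB$. So for any $N$, if $M$ is large, $u$ is harmonic on $2N + \ell$
consecutive cells of the plateau. There $\zeta = m$, and the flux of $u$
is a constant integer $\Phi$. On the middle $\ell$ cells,
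$\nabla u - Q^{-1}\Phi\nabla H$ takes values in $Q^{-1}\Z$, and it is at
most $CB\theta^N$ in absolute value by Lemma~\ref{lem:linear}. For large
$N$ it therefore vanishes, and $u = (\Phi/Q)H + c$ there. A function of
this form that is integer-valued on two consecutive cells is
integer-valued everywhere. By the definition of $q$ it lies in $\cH$.

(ii) We may assume that $\ell > \ell_0$. By (i), after subtracting an
element of $\cH$, we have $u = 0$ on $\ell$ cells of the right plateau
and $u = iH + c$ on $\ell$ cells of the left one. Apply the second part
of Lemma~\ref{lem:max} to $u$ and to $-u$. It shows that on each of the
latter cells, $\min u \le 0 \le \max u$. By the choice of $\ell_0$ this
forces $i = 0$, and then $c = 0$. By Lemma~\ref{lem:max} again, $u$
vanishes in between.
\end{proof}

Suppose that a configuration $\eta$ on $\Gamma$ has arbitrarily long
plateaus in both directions, and that $\gamma$ has finite support. The
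two parts of Lemma~\ref{lem:rigid} give the following.
\begin{equation}
\label{e:unique}
  \parbox{4.4in}{Modulo $\cH$, there is at most one integer-valued
  $\phi$ with bounded gradient such that $\eta + \gamma - \Delta\phi$ is
  left-burnable.}
\end{equation}

\subsection{The charge of the boundary layer}
\label{ssec:charge}

Let $\eta \in \Omega_n$. By \eqref{e:p} and \eqref{e:waves}, $u_N$ is
positive at a neighbour of $F_{n+1}$ once $N \ge Cn^3$. Hence
$W^N\eta$ is left-burnable for some $N \le Cn^3$. Take the first such
$N$. By Lemma~\ref{lem:gradient} we obtain an integer-valued function
$\phi = \phi_\eta$ such that
\begin{equation}
\label{e:phi}
  \eta - \Delta\phi \text{ is left-burnable}, \qquad
  \nabla\phi \text{ is bounded in the bulk.}
\end{equation}
We next find the shape of $\phi$.

\begin{lemma}
\label{lem:slope}
There is a constant $s \in (0,q]$ with the following property. For
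$\muR$-almost every $\eta$ there is an integer-valued $D$ such that
$\eta - \Delta D$ is left-burnable, $\nabla D$ is bounded and stationary,
and $D(v,z)/z \to s$ as $z \to \infty$. Moreover, $s = q$ if and only if
the left-burnable and right-burnable words coincide, and in that case
$D \in \cH$.
\end{lemma}

\begin{proof}
Apply \eqref{e:phi} to the restrictions of $\eta$ to $\Lam_{-k,k}$, and
take a subsequential limit of the gradients. This gives a function $D$,
which is unique modulo $\cH$ by \eqref{e:unique}. The condition
$\sup_z \Phi_z(D) \in [0,Q)$ makes $\nabla D$ a bounded, shift-equivariant
function of $\eta$. By the ergodic theorem $D(v,z)/z$ tends to a
constant. Adding a fixed multiple of $H$ puts that constant in $(0,q]$.

If the two sets of words coincide, then $D \in \cH$ by \eqref{e:unique},
and so $s = q$. Conversely, let $s = q$, and let $X_z$ be the maximum of
$D - H$ on $F_z$. The increments of $X$ are stationary and ergodic with
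mean $0$. By Lemma~\ref{lem:max}, no negative increment comes after a
positive one. Hence $X$ is constant. The same is true of the minima.
By Lemma~\ref{lem:rigid}(i), $D - H$ agrees with some $iH + c$ on two
consecutive cells. So $i = 0$, the maxima and minima are equal, and
$D - H$ is constant. Thus $\muR$-almost every configuration is
left-burnable, and so is every right-burnable block. By
Lemma~\ref{lem:layer}(i) the two sets of blocks have the same total
weight, so they are equal.
\end{proof}

\begin{lemma}
\label{lem:charge}
Under $\mu_n$, the function $\phi$ in \eqref{e:phi} can be normalized so
that, uniformly in the bulk,
\[
  \phi(v,z) = -e\,(z - b)_+ + o(n).
\]
Here $e = e(\eta)$ belongs to $\{-s, q-s\}$ if $s < q$, and $e = -q$ if
$s = q$.
\end{lemma}

\begin{proof}
On $\Lam_{1,b}$ both $\eta$ and $\eta - \Delta\phi$ are left-burnable. By
\eqref{e:plateaus} and Lemma~\ref{lem:rigid}, after subtracting an
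element of $\cH$ we have $\phi = 0$ there, apart from $O(\sqrt n)$ cells
at each end.

By Lemma~\ref{lem:layer}(iii), the word on $\Lam_{b',n}$ extends to a
configuration on $\Gamma$ whose law, given $b'$, has bounded density with
respect to $\muR$. Let $D$ be the function that Lemma~\ref{lem:slope}
assigns to it. On $\Lam_{b',n}$ both $\eta - \Delta\phi$ and
$\eta - \Delta D$ are left-burnable, and they inherit
\eqref{e:plateaus} in the bulk by Lemma~\ref{lem:rigid}(i). So
$\phi - D$ agrees there with an element of $\cH$, again apart from
$O(\sqrt n)$ cells at each end. Since gradients are bounded,
\[
  \phi(v,z) = \sigma\,(z - b)_+ + o(n)
\]
for some bounded $\sigma \in s + q\Z$. If $\sigma > q$, then $\phi - H$
has a minimum near $b$ that contradicts Lemma~\ref{lem:max}. If
$\sigma < -q$, the maximum of $\phi + H$ does so. Hence whp
$|\sigma| \le q$. For $s < q$ this proves the lemma, with $e = -\sigma$.

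Let $s = q$. Then $\eta - \Delta\phi$ is also right-burnable, and
$\phi = (\sigma/q)H + c$ to the right of the layer. Consider an interval
whose first two cells lie where $\phi = 0$ and whose last two lie where
this formula holds. By Lemma~\ref{lem:max} and its mirror image, $\phi$
attains its maximum over the interval at both ends. This excludes
$\sigma = -q$. If $\sigma = 0$, it gives $c = 0$, and then $\phi$ vanishes
across the layer by Lemma~\ref{lem:max}. That is impossible, since the
block between $F_b$ and $F_{b'}$ is not left-burnable. So $\sigma = q$.
\end{proof}

\begin{defn}
We call $e$ the \emph{charge} of $\eta$, and $T_n := eb/n \in \R/q\Z$ its
\emph{phase}. (On the exceptional event, define them arbitrarily.) For
$t \in \R/q\Z$, represented in $(-s, q-s]$, let
\[
  e(t) := \begin{cases} -s & \text{if } t \le 0, \\
                        q-s & \text{if } t > 0, \end{cases}
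  \qquad U(t) := t/e(t).
\]
\end{defn}

Thus whp the phase determines both $e = e(T_n)$ and $b/n = U(T_n)$. The
functions $e(\cdot)$ and $U(\cdot)$ are continuous except at two points
at most. If $T$ is uniform on $\R/q\Z$, then $U(T)$ is uniform on $[0,1]$.

From now on, fix $o \in F$ and $\rho \in (0,1)$, and let
$x := (o, \lfloor \rho n \rfloor)$. Let $g(r,r') := \min(r,r') - rr'$ be the
Green function of $[0,1]$.

\begin{lemma}
\label{lem:rotation}
{\bf (Rotation)}
Let $\eta$ have law $\mu_n$. Let $\eta^*$ be either
$W^{\lfloor an \rfloor}\eta$ for a fixed $a \ge 0$, or the stabilization
of $\eta + \delta_x$, in which case we put $a := 0$. Let $u$ be the
odometer, and let $T_n^*$ be the phase of $\eta^*$. Then whp $\nabla u$ is
bounded in the bulk, and there is a bounded integer $j$, equal to $0$ in
the first case, such that
\begin{equation}
\label{e:rotate}
  T_n^* = T_n + a + qj\rho + o(1) \pmod q
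\end{equation}
and, uniformly in $r = z/n \in [0,1]$,
\begin{equation}
\label{e:profile}
\begin{split}
  u(v,z)/n &= a(1-r) + qj\,g(r,\rho) + e(T_n)\,g(r,U(T_n)) \\
  &\qquad - e(T_n^*)\,g(r,U(T_n^*)) + o(1).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $u/n = a + o(1)$ on the first cell of the bulk and $u/n = o(1)$
on the last. For waves this follows from \eqref{e:p}, \eqref{e:waves} and
Markov's inequality. For one grain it follows in the same way, because
$u \ge 0$ and $\E u$ is a Green function, whose gradient is at most $1$.
By Lemma~\ref{lem:max} these estimates extend to the cells outside the
bulk. Since $|u| \le Cn^2$, Lemma~\ref{lem:gradient} applies, and the
coefficient of $H$ in it must be bounded whp. So $\nabla u$ is bounded in
the bulk.

The word $\eta^*$ also has law $\mu_n$. Let $\phi$ and $\phi^*$ be the
functions of Lemma~\ref{lem:charge} for $\eta$ and $\eta^*$, and put
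$\psi := u + \phi^* - \phi$. With $\gamma = 0$ or $\gamma = \delta_x$,
\begin{equation}
\label{e:psi}
  \eta^* - \Delta\phi^* = (\eta - \Delta\phi) + \gamma - \Delta\psi .
\end{equation}
Both $\eta^* - \Delta\phi^*$ and $\eta - \Delta\phi$ are left-burnable. By
\eqref{e:plateaus} and Lemma~\ref{lem:rigid},
\begin{equation}
\label{e:sides}
  \psi = iH + c_- \text{ to the left of } x, \qquad
  \psi = (i-j)H + c_+ \text{ to the right of } x,
\end{equation}
with $i$ and $j$ bounded. Here we exclude $O(\sqrt n)$ cells at the ends
of the chain. We also exclude a \emph{window} around $x$, which extends
on each side through the nearest plateau of $\eta$ of some fixed length.
If $\gamma = 0$, there is no need for a window, and $j = 0$.

Write $e, U$ and $e^*, U^*$ for the charges and rescaled positions of the
two layers. From \eqref{e:sides} and Lemma~\ref{lem:charge},
\[
  u(v,z)/n = a + qir - qj(r-\rho)_+ - e(r-U)_+ + e^*(r-U^*)_+ + o(1).
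\]
The right side is $o(1)$ at $r = 1$. Eliminating $i$ by this condition
gives \eqref{e:profile}. Reducing the condition modulo $q$, and using
$e \equiv e^*$, gives \eqref{e:rotate}.
\end{proof}

\begin{lemma}
\label{lem:joint}
Under $\mu_n$, the phase $T_n$ and the configuration seen from the cell
of $x$ converge jointly in law to a pair $(T,\eta)$. The variable $T$ is
uniform on $\R/q\Z$. Given $T$, the law of $\eta$ is $\muL$ if
$U(T) > \rho$, and $\muR$ if $U(T) < \rho$.
\end{lemma}

\begin{proof}
Take any subsequential limit $(T,\eta)$. Since $W$ preserves $\mu_n$,
\eqref{e:rotate} shows that the law of $T$ is invariant under rotations.

Let $I := \{ t : U(t) > \rho \}$. Suppose that the layers of a word and of
its image under $W^{\lfloor an \rfloor}$ both lie to the right of
$(\rho + \varepsilon)n$. Then whp the two words agree near $x$, by
Lemma~\ref{lem:rigid}(ii). Hence, for any event $E$ depending on finitely
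many heights, the measure ${\rm Prob}(T \in \cdot\,,\ \eta \in E)$ gives
equal mass to subsets of $I$ that are rotations of each other. On $I$ it
is therefore a multiple of Lebesgue measure. Its mass on $I$ is
$(1-\rho)\muL(E)$, by Lemma~\ref{lem:layer} and the renewal theorem. The
set $\{U < \rho\}$ is treated in the same way.
\end{proof}

\section{Avalanches}
\label{sec:avalanches}

Add a grain at $x = (o, \lfloor \rho n \rfloor)$ to a sample from $\mu_n$.
Let $u$ be the odometer, and let $S := \sum_y u(y)$.

\begin{theorem}
\label{thm:main}
For every chain and every $o \in F$ there are laws $\piL$ and $\piR$ of a
pair $(J,K)$ of nonnegative integers, not depending on $\rho$, with the
following properties. Under each of them, $J$ is bounded with mean $1/Q$,
and $K$ has an exponential tail and vanishes when $J \ge 1$.

Let $T$ be uniform on $\R/q\Z$. Given $T$, let $(J,K)$ have law $\piL$ if
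$U(T) > \rho$, and law $\piR$ otherwise. Put $T^* := T + qJ\rho$ and
\[
  f(r) := qJ\,g(r,\rho) + e(T)\,g(r,U(T)) - e(T^*)\,g(r,U(T^*)).
\]
Then the following hold jointly in law as $n \to \infty$.
\begin{itemize}
\item[(i)] The functions $r \mapsto u(v,\lfloor rn \rfloor)/n$, $v \in F$,
converge uniformly to $f$. Hence $S/n^2 \to |F| \int_0^1 f$. This limit is
almost surely positive when $J \ge 1$, and it is zero when $J = 0$.
\item[(ii)] $S/n$ converges to $|F|\,K\,|U(T) - \rho|$ when $J = 0$, and to
$\infty$ when $J \ge 1$.
\item[(iii)] $S$ converges in $[0,\infty]$ to a variable that is finite
exactly when $J = K = 0$.
\end{itemize}
\end{theorem}

\begin{proof}
The plan is to describe the avalanche exactly when the integer $j$ of
Lemma~\ref{lem:rotation} vanishes, and then to show that $j$ and the
number of topplings per site are determined by the heights near $x$. We
keep the notation of the proof of that lemma.

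\emph{Step 1. Avalanches with $j = 0$.}
In this case $T_n^* - T_n \to 0$ by \eqref{e:rotate}. Since $T_n$ is
asymptotically uniform, whp the two layers have the same charge, and they
are $o(n)$ apart. By \eqref{e:profile}, $u = o(n)$.

Suppose that the layers lie to the right of $x$; the other case is the
mirror image. Then $\eta$ and $\eta^*$ are both left-burnable to the left
of the layers, and both right-burnable to the right of them. By
Lemma~\ref{lem:rigid}(ii), $u$ agrees with an element of $\cH$ on each of
three ranges: to the left of the window, between the window and the
layers, and to the right of the layers. Only $o(n)$ cells are left out.
Each range has length of order $n$, and $u = o(n)$, so $u$ is constant on
each.

Since $u = 0$ on $F_0$, the second part of Lemma~\ref{lem:max} shows that
$u$ vanishes everywhere to the left of the window. Similarly, $u$
vanishes from the start of the third range up to $F_{n+1}$. Let $k$ be the
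value of $u$ on the middle range. Between the second and third ranges,
$0 \le u \le k$ by Lemma~\ref{lem:max}. Since $\nabla u$ is bounded, $k$
and the values of $u$ in the window are at most $C$ times the length of
the window. That length is tight, and its limit has an exponential tail.
Therefore
\begin{equation}
\label{e:linear}
  S = |F|\,k\,|U(T_n) - \rho|\,n + o(n),
\end{equation}
and if $k = 0$, then $u$ is supported in the window. When $j \ne 0$, put
$k := 0$.

\emph{Step 2. The limit of $(j,k)$.}
Shift $x$ into $F_0$, and take a subsequential limit in law of
$(T_n, j, k, \eta, \nabla\phi, \nabla\psi, \nabla u)$, using the product
topology. Call the first three limits $T, J, K$, and keep the names of
the others. The law of $(T,\eta)$ is given by Lemma~\ref{lem:joint}. As
the window is tight, \eqref{e:sides} persists in the limit, with $J$ in
place of $j$.

By \eqref{e:psi}, both $\eta - \Delta\phi$ and
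$\eta + \delta_x - \Delta(\phi + \psi)$ are left-burnable. By
\eqref{e:unique}, $\eta$ determines $\phi$ and $\phi + \psi$ modulo $\cH$.
So it determines $J$. If $J = 0$, then by Step 1 the function $u$ is
bounded, and $\eta + \delta_x - \Delta u$ is left-burnable or
right-burnable according as $U(T) > \rho$ or $U(T) < \rho$. Moreover, $u$
eventually equals $K$ on the side of the layer and $0$ on the other side.
By \eqref{e:unique} or its mirror image, $\eta$ and the side determine $u$
and $K$.

These rules involve neither $\rho$ nor the subsequence. We define $\piL$
and $\piR$ by applying them to $\muL$ and $\muR$. Then $(T_n,j,k)$
converges along the full sequence, with the limit law stated in the
theorem. The convergence in (i)--(iii) now follows from
\eqref{e:rotate}, \eqref{e:profile} and Step 1.

\emph{Step 3. Properties of $J$.}
Normalize the limit $\psi$ to vanish far to the right, so that
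$\psi = JH + c$ far to the left. Lemma~\ref{lem:max} applies to the
left-burnable configuration $\eta - \Delta\phi$ and the function $-\psi$,
even on intervals containing $x$. So $\min\psi \le 0$ on every cell far to
the left, and hence $J \ge 0$.

The variable $T^*$ is the limit of $T_n^*$, so it is uniform. In
particular, $U(T)$ and $U(T^*)$ almost surely differ from $\rho$, and the
slope of $f$ drops by $qJ$ at $\rho$. Since $f \ge 0$, its integral is
positive when $J \ge 1$.

Finally, $\E u$ is harmonic away from $x$, has gradient at most $1$, and
its flux drops by $1$ at $x$. By Lemma~\ref{lem:linear} and the boundary
conditions, $\E u(v,\lfloor rn \rfloor)/n \to (q/Q)\,g(r,\rho)$. For a
small $\varepsilon > 0$, let $x^\pm$ be the translates of $x$ by
$\pm\lfloor \varepsilon n \rfloor$ cells. The variable
\[
  \big( 2u(x) - u(x^-) - u(x^+) \big)/n
\]
is deterministically bounded by Lemma~\ref{lem:gradient}, and its mean
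tends to $q\varepsilon/Q$. By (i) its mean also tends to
$q\varepsilon\,\E J$, because the last two terms of $f$ cancel in
expectation. Thus $(1-\rho)\,\E_{\piL} J + \rho\,\E_{\piR} J = 1/Q$ for every
$\rho$, and both means equal $1/Q$.
\end{proof}

\begin{remark}
For a grain added at a uniformly chosen vertex, one averages the limit
laws over $o$ and $\rho$. Parts (ii) and (i) then give the two terms of
\eqref{e:AD}, and all the remaining mass stays at bounded $S$. For the
path we have $q = Q = s = J = 1$, and we recover the familiar rule that the
single empty site moves from $U$ to $U - \rho$ modulo $1$.
\end{remark}

\section{Infinite chains and cylinders}
\label{sec:cylinders}

Avalanches of order $n^2$ occur on every chain, since $\E J > 0$. To decide
when those of order $n$ occur, we first interpret $J$ on the infinite
chain. Let $x = (o,0)$. By the proof of Theorem~\ref{thm:main}, for
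$\muL$-almost every $\eta$ there is a $\psi$ with bounded gradient such
that
\[
  \zeta := \eta + \delta_x - \Delta\psi
\]
is left-burnable. We normalize $\psi$ to be constant far to the right, so
that $\psi = JH + c$ far to the left. If $J = 0$, we take $c = 0$. Then
$\psi$ is the limit of the odometers, so $\psi \ge 0$ and $\psi = K$ far to
the right.

We use the least action principle \cite{FLP10}: if $w \ge 0$ is
integer-valued and $\eta + \delta_x - \Delta w \le m$, then in the avalanche
on $\Gamma$ each vertex $y$ topples at most $w(y)$ times.

\begin{lemma}
\label{lem:infinite}
For $\muL$-almost every $\eta$, the following holds when a grain is added
at $x$. If $J = 0$, each vertex $y$ topples at most $\psi(y)$ times. If
$J \ge 1$, every vertex topples infinitely often.
\end{lemma}

\begin{proof}
The first claim is the least action principle. Let $J \ge 1$. If one
vertex topples infinitely often, so do its neighbours. So suppose that the
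odometer $w$ is finite everywhere. Then $\zeta + \Delta(\psi - w) \le m$.
The function $\psi - w$ is bounded above and tends to $-\infty$ on the
left. Hence it attains its maximum, on a set $A$ that is bounded on the
left. As in Lemma~\ref{lem:max}, a fire in $\zeta$ that starts to the left
of $A$ never enters $A$. But $\zeta$ has maximal cells arbitrarily far in
both directions, and its blocks are left-burnable. So such a fire burns
every block to its right, which is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:linear}
For a chain, the following are equivalent.
\begin{itemize}
\item[(a)] For some $o \in F$, the limit of $S/n$ lies in $(0,\infty)$ with
positive probability.
\item[(b)] Some left-burnable word is not right-burnable.
\item[(c)] $s < q$, that is, the boundary layer has two possible charges.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:layer}(i), neither set of burnable blocks can strictly
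contain the other. So (b) fails exactly when the two sets of words
coincide, and (b) is equivalent to (c) by Lemma~\ref{lem:slope}.

Suppose that (b) fails. Let $\eta$ have law $\muL$, and let $J = 0$. Since
$\eta$ is right-burnable, the mirror image of Lemma~\ref{lem:max} shows
that $\psi$ attains its minimum far to the right. Hence $K = 0$. The
symmetric argument, applied to the limit of the odometers, gives $K = 0$
under $\piR$. So (a) fails.

Now let $\xi$ be a word on $\Lam_{a,b}$ as in (b). Let $A$ consist of all
cells to the right of $F_b$, together with the vertices of $\xi$ that burn
from the right. Then $A \cap \Lam_{a,b+1}$ is connected, and $A$ has no
neighbour in $F_{a-1}$. Each $y \in \Lam_{a,b} \setminus A$ has at most
$m(y) - \xi(y)$ edges to $A$. Raise the heights of $\xi$ on $A$ to their
maximum, and append a maximal cell. The new word is left-burnable, so
$\eta$ displays it on $\Lam_{a,b+1}$ with positive $\muL$-probability.

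Choose $x \in A$ with a neighbour outside $A$. For such $\eta$ we have
$\eta + \delta_x - \Delta 1_A \le m$. So $J = 0$, by the least action
principle and Lemma~\ref{lem:infinite}. On the other hand, a grain at $x$
topples the connected set $A \cap \Lam_{a,b+1}$, where all heights are
maximal. The avalanche then passes through every block to the right. By
Lemma~\ref{lem:infinite}, $K \ge 1$.
\end{proof}

\begin{theorem}
\label{thm:cylinder}
Let $\Gamma = G \times \Z$ with $|G| \ge 2$, and let $o \in G$. Then
$\piL = \piR$. Under this law, $J = 1$ with probability $1/|G|$, and
otherwise $J = 0$. Moreover,
\[
  p_k := \piL(J = 0,\ K = k) > 0 \qquad \text{for every } k \ge 0 .
\]
In particular, if the grain is added in the middle of the cylinder, then
the limit law of $S/(|G|n)$ has mass $p_0$ at $0$, mass $1/|G|$ at $\infty$,
and on $(0,\infty)$ the density
\[
  r \longmapsto \sum_{k > 2r} \frac{2p_k}{k}\,.
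\]
This density is constant between consecutive multiples of $1/2$, and it
drops at each of them.
\end{theorem}

\begin{proof}
We first show that $J \le 1$, under either law. Take the limit of
\eqref{e:psi}, and write it as $\zeta = \xi + \delta_x - \Delta\psi$, where
$\xi$ and $\zeta$ are left-burnable and $\psi$ is constant far to the right.
The function $\omega(v,z) := \min(z,0)$ has $\Delta\omega = 1_{F_0}$. Hence
\[
  \zeta + \Delta(\psi - \omega) = \xi + \delta_x - 1_{F_0} \le m .
\]
By Lemma~\ref{lem:max}, $\psi - \omega$ cannot tend to $-\infty$ on the left.
There it equals $(J-1)z + c$, so $J \le 1$. Since $\E J = 1/|G|$, this
determines the law of $J$.

Take $\rho = 1/2$ and $k \ge 1$. By Step 1 of the proof of
Theorem~\ref{thm:main}, $\frac12\piL(J = 0, K = k)$ is the limiting
probability that $u$ equals $k$ at distance $\lfloor \sqrt n \rfloor$ to the
right of $x$, and $0$ at that distance to the left. By reflection,
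$\piL = \piR$.

To see that $p_0 > 0$, surround a single missing grain at $x$ by maximal
heights. Now let $k \ge 1$. Choose $o' \ne o$ in $G$, let $d$ be its degree
in $G$, and put
\[
  \psi(v,z) := \min\big\{ k,\ (z + k + 1_{\{v = o'\}})_+ \big\}.
\]
On $\Lam_{-k-2,1}$ define
\[
  \xi := m - (\Delta\psi)_-, \qquad
  \zeta := \xi + \delta_x - \Delta\psi = m - (\Delta\psi)_+ + \delta_x .
\]
Both words begin and end with a maximal cell. We check that a fire from
the left burns each of them completely.

In $\xi$, one grain is missing at $(o',-k-1)$. One is missing at $(v,-k)$
for each $v \ne o'$. In addition, one is missing at $(v,z)$ whenever
$v \sim o'$ and $-k \le z \le -1$. The fire burns $F_{-k-1}$, runs along the
row of $o'$, and burns the maximal cell $F_0$. It then burns
$F_{-1}, \dots, F_{-k}$, in this order.

In $\zeta$, there are $d$ grains missing at $(o',z)$ for
$-k \le z \le -2$, and $d+1$ missing at $(o',-1)$. One is missing at $(v,0)$
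for each $v \ne o, o'$. The fire burns the cells up to $F_{-2}$ one after
another, and then all of $F_{-1}$ except $(o',-1)$. Next it burns $x$, the
maximal cell $F_1$, the rest of $F_0$, and finally $(o',-1)$.

With positive $\muL$-probability, $\eta$ displays $\xi$. In that case
$\eta + \delta_x - \Delta\psi$ is left-burnable by Lemma~\ref{lem:blocks}, and
\eqref{e:unique} gives $J = 0$ and $K = k$. The formula for the density
follows from Theorem~\ref{thm:main}(ii), since $|U(T) - 1/2|$ is uniform on
$[0,1/2]$.
\end{proof}

\begin{remark}
The first step of the staircase ends at $S = |G|n/2$, as observed in
\cite{ENP23}. By Lemma~\ref{lem:infinite} and Theorem~\ref{thm:cylinder},
one grain makes its site topple infinitely often with $\muL$-probability
$1/|G|$. By reflection the same is true under $\muR$, and hence under every
mixture of the two.
\end{remark}

\end{document}
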